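# Exact dark state cooling of a nanomechanical resonator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cooling of a nanomechanical resonator by a current through coupled quantum dots is studied at arbitrary electromechanical coupling. We show that the dark states of a triple dot, with one or two electrons, cannot cool the resonator without also heating it. A fourth dot, tuned one phonon energy below the injection level, removes this heating to all orders in the coupling. Without intrinsic damping, the system then has a unique stationary state. It is pure, carries no current, contains at most one phonon and is obtained in closed form. When the injection dot is weakly attached, the phonon number obeys a rate equation with downward jumps only, at every coupling strength and every phonon number. We bound the error of this equation uniformly in time, and prove that a gradual closing of one tunnel barrier takes every initial state to the exact vacuum of the resonator.

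## I. Introduction

A nanomechanical resonator (NMR) can be cooled by electrons that absorb phonons as they pass through quantum dots [1,2]. The same electrons can also emit phonons, and this back action limits the final temperature. In trapped ions, part of the back action is removed by electromagnetically induced transparency (EIT), which holds the ion in a dark state [3].

A triple quantum dot (TQD) supports an electronic dark state [4]. Li *et al.* [5] used it to cool an NMR and found the back-action limit $(\Gamma_3/4\Delta)^2$, where $\Gamma_3$ is the drain rate and $\Delta$ is the detuning of the drain dot. Zhu, Li and Ficek [6] showed that a two-electron dark state can cool even with identical dots, provided that the charging energies are suitably asymmetric. Both treatments are of second order in the electromechanical coupling, and both leave a nonzero heating rate.

A second interference can cancel this lowest-order heating. The idea is due to Evers and Keitel [7], and other ion schemes followed [8,9]. Their steady states are pure to first order in the Lamb-Dicke parameter, with a small one-phonon component. Zhu and Li [10] cancelled the blue sideband in a TQD by driving the third dot with microwaves. For molecular junctions, Lykkebo *et al.* [11] proposed an interference dip one phonon energy below the incoming electrons. These works address the one-phonon emission process. A recent polaron theory of EIT cooling [12] goes beyond the Lamb-Dicke expansion, but its dark states are not stationary and its heating rate does not vanish. Separately, multiqubit Rabi Hamiltonians are known to have exact eigenstates with at most one photon [13].

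In this paper we show that the cancellation can be made exact, using static gate voltages only. We take the position of the interference zero from Refs. [7,11], and our stationary state has the finite-quantum form found in Ref. [13]. To our knowledge, the new results are the following:

1. No static TQD of the type in Refs. [5,6] can cool with a vanishing heating rate.
2. A four-dot chain has an exact dark state at every coupling, and this is its only stationary state.
3. In the limit of weak injection, every phonon-adding transition vanishes to all orders in the coupling, while every excited level is cooled.
4. Every initial state can be brought to the exact vacuum of the resonator.

Section II defines the model. Section III derives these results and then includes the thermal bath. Section IV summarizes them and states their limits. The error estimate is proved in the Appendix.

## II. Description of the system

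### A. Hamiltonian of the system

Four single-level dots form the chain 1–3–2–4. Dot 1 is attached to the source and dot 3 to the drain. Dots 1, 2 and 3 form the usual Lambda configuration, and dot 4 is a side dot of dot 2. Only dot 2 is coupled to the NMR. We work in the strong Coulomb-blockade regime, so the electronic states are the empty state $|\emptyset\rangle$ and the one-electron states $|j\rangle$. The spin is a spectator and is omitted.

With $\hbar=1$ and $x=a+a^\dagger$, the Hamiltonian is

$$
H=\omega a^\dagger a+\sum_{j=1}^4E_j|j\rangle\langle j|+\big(T_1|1\rangle\langle3|+T_2|2\rangle\langle3|+T_4|2\rangle\langle4|+{\rm H.c.}\big)+\alpha x|2\rangle\langle2| .\tag{1}
$$

The amplitudes $T_j$ and the coupling $\alpha$ are positive and otherwise arbitrary. No rotating-wave approximation is made in the coupling. The gates are set to

$$
E_1=0,\qquad E_4=-\omega,\qquad E_2=-T_4^2/\omega ,\tag{2}
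$$

and $E_3=\Delta$ is free. These conditions do not involve $\alpha$. We write $|j,n\rangle$ for the electronic state $j$ with $n$ phonons.

### B. Master equation

As in Refs. [5,6], we use the large-bias master equation [14]

$$
\dot\rho=\mathcal L\rho+\mathcal L_p\rho,\qquad
\mathcal L\rho=-i[H,\rho]+\Gamma_1\mathcal D\big[|1\rangle\langle\emptyset|\big]\rho+\Gamma_3\mathcal D\big[|\emptyset\rangle\langle3|\big]\rho .\tag{3}
$$

Here $\mathcal D[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and $\Gamma_1,\Gamma_3>0$. The thermal bath of the NMR is described by

$$\mathcal L_p=\gamma_p(\bar n_p+1)\mathcal D[a]+\gamma_p\bar n_p\mathcal D[a^\dagger].$$

To isolate the back action, we set $\gamma_p=0$ except where it is written explicitly.

Between tunnelling events, the one-electron states evolve under

$$
K=H-\tfrac i2\Gamma_3 n_3 ,\tag{4}
$$

where $n_3$ is the occupation of dot 3. An eigenvector of $K$ has a real eigenvalue exactly when it is an eigenvector of $H$ with dot 3 empty. We call such a vector an *exact dark state*.

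### C. Rate equation for the average phonon number

For a weak coupling $\alpha xO$, with $O$ an operator of the dots, second-order perturbation theory gives [6,15]

$$
\frac{d\langle n\rangle}{dt}=-(\gamma_p+A_--A_+)\langle n\rangle+\gamma_p\bar n_p+A_+ ,\tag{5}
$$

with $A_\pm=2\alpha^2{\rm Re}\int_0^\infty d\tau\,\langle O(\tau)O(0)\rangle e^{\mp i\omega\tau}$.

Let $H_d$ and $K_d$ be the operators $H$ and $K$ for the dots alone, and let the dots rest in a dark state $|\Phi\rangle$ of energy $E$. The jump terms annihilate $O|\Phi\rangle\langle\Phi|$. The regression theorem therefore gives

$$
A_\pm=-2\alpha^2{\rm Im}\langle\Phi|O|S_\pm\rangle=\alpha^2\Gamma_3\langle S_\pm|n_3|S_\pm\rangle,\qquad
|S_\pm\rangle=(E\mp\omega-K_d)^{-1}O|\Phi\rangle .\tag{6}
$$

We use these formulas only in Secs. III A and III C.

## III. Dark-state cooling of the NMR

### A. Cooling with three dots

We first consider the TQD of Ref. [6], filled to its maximum of either one or two electrons. We allow arbitrary level energies and charging energies, direct tunnelling between dots 1 and 2, and any $O$ that is linear in the dot occupations. Let $d_{j\sigma}$ annihilate an electron of spin $\sigma$ in dot $j$, and define $b_\sigma=T_1d_{1\sigma}+T_2d_{2\sigma}$.

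Every term of $[d_{3\sigma},H]$ other than $b_\sigma$ has $d_{3\sigma}$ on its right. For any vector with dot 3 empty, it follows that

$$
d_{3\sigma}H|\psi\rangle=b_\sigma|\psi\rangle ,\tag{7}
$$

and likewise for $H_d$. A dark state must therefore be annihilated by both $d_{3\sigma}$ and $b_\sigma$. Only one orbital is left for the electrons. At fixed electron number and spin projection, there is thus at most one possible electronic state $|\Phi\rangle$. This also shows that the inverse in Eq. (6) exists.

Suppose that $A_+=0$. Then $|S_+\rangle$ has dot 3 empty, and so does $O|\Phi\rangle$. Applying $d_{3\sigma}$ to $(E-\omega-K_d)|S_+\rangle=O|\Phi\rangle$ gives $b_\sigma|S_+\rangle=0$. Hence $|S_+\rangle\propto|\Phi\rangle$, so $O|\Phi\rangle\propto|\Phi\rangle$ and $A_-=0$. Thus *in a TQD, $A_->0$ implies $A_+>0$.*

The obstruction persists at finite $\alpha$. By Eq. (7), an exact dark state is a product $|\Phi\rangle|\varphi\rangle$. With $Q=1-|\Phi\rangle\langle\Phi|$, the eigenvalue equation gives

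$$
QH_d|\Phi\rangle\otimes|\varphi\rangle+\alpha\,QO|\Phi\rangle\otimes x|\varphi\rangle=0 .
$$

Since $x$ has no normalizable eigenvector, the two terms vanish separately. Then $|\Phi\rangle$ remains dark for every state of the NMR, and it does not cool. With a drain on one dot and at most two electrons, at least four single-level dots are therefore needed.

### B. The exact dark state

We return to the Hamiltonian (1) and write a one-electron state as $\sum_j|j\rangle|\psi_j\rangle$. With $\psi_3=0$, the equation $H\psi=E\psi$ reads

$$
\begin{aligned}
(\omega a^\dagger a-E)\psi_1&=0,\\
T_1\psi_1+T_2\psi_2&=0,\\
(\omega a^\dagger a-\omega-E)\psi_4+T_4\psi_2&=0,\\
(\omega a^\dagger a+E_2+\alpha x-E)\psi_2+T_4\psi_4&=0 .
\end{aligned}\tag{8}
$$

If $\psi_1=0$, all components vanish. Otherwise $E=m\omega$, and we may normalize $\psi_2=|m\rangle$. The third line gives $\psi_4=(T_4/\omega)|m\rangle+s|m+1\rangle$, with $s$ free. The last line then becomes

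$$
\alpha\sqrt m\,|m-1\rangle+\big(\alpha\sqrt{m+1}+T_4s\big)|m+1\rangle=0 ,
$$

which forces $m=0$ and $s=-\alpha/T_4$. There is thus exactly one exact dark state,

$$
|\Psi\rangle=\frac1{\sqrt Z}\Big[T_2|1,0\rangle-T_1|2,0\rangle-\frac{T_1T_4}{\omega}|4,0\rangle+\frac{\alpha T_1}{T_4}|4,1\rangle\Big],\tag{9}
$$

where $Z=T_2^2+T_1^2(1+T_4^2/\omega^2+\alpha^2/T_4^2)$. The one-phonon component sits on a dot that exerts no force on the NMR, so no two-phonon component is generated. The average phonon number is

$$
\langle n\rangle_s=\frac{\alpha^2T_1^2}{T_4^2Z} .\tag{10}
$$

This is a coherent dressing rather than a thermal occupation. It is independent of $\Gamma_3$ and $\Delta$, and it tends to zero with $T_1$ at any $\alpha$. A charge measurement that finds dot 4 empty leaves the NMR exactly in its vacuum.

We now prove that *$|\Psi\rangle\langle\Psi|$ is the only stationary density matrix of $\mathcal L$.* Let $\rho_\emptyset=\langle\emptyset|\rho|\emptyset\rangle$. Both $K$ and $K^\dagger$ annihilate $|\Psi\rangle$, so Eq. (3) gives

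$$
\frac d{dt}\langle\Psi|\rho|\Psi\rangle=\frac{\Gamma_1T_2^2}{Z}\langle0|\rho_\emptyset|0\rangle\ge0 .\tag{11}
$$

A stationary state therefore satisfies $\rho_\emptyset|0\rangle=0$.

Suppose inductively that $\rho_\emptyset|n-1\rangle=0$. Expand $e^{\mathcal Lt}\rho=\rho$ in tunnelling events. Every term is positive, so each must give zero population to $|\emptyset,n-1\rangle$. Consider the term with one injection at time $t'$ and one exit a time $\tau$ later. With $B(\tau)=\langle3|e^{-iK\tau}|1\rangle$, its vanishing requires

$$
\rho_\emptyset\,e^{i\omega a^\dagger a\,t'}B^\dagger(\tau)|n-1\rangle=0\qquad\text{for all }t',\tau\ge0 .
$$

The Fourier component at frequency $n\omega$ in $t'$ is $\rho_\emptyset|n\rangle\langle n|B^\dagger(\tau)|n-1\rangle=0$. The scalar factor is not identically zero, because

$$\langle3,n-1|K^4|1,n\rangle=T_1T_2^2\alpha\sqrt n\neq0.$$

Hence $\rho_\emptyset|n\rangle=0$. By induction $\rho_\emptyset=0$, and so $\rho=e^{-iKt}\rho\,e^{iK^\dagger t}$ for all $t$.

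To finish, we use the following case of the theorem of Arendt and Batty and of Lyubich and Vũ [16]. A bounded strongly continuous semigroup tends strongly to zero if its generator has no spectrum on the imaginary axis. The operator $K$ has compact resolvent, since $x$ has relative bound zero with respect to $a^\dagger a$. Its spectrum thus consists of eigenvalues. By Eq. (8), none is real on the invariant subspace orthogonal to $|\Psi\rangle$. Therefore $e^{-iKt}\to|\Psi\rangle\langle\Psi|$ strongly, and $\rho=|\Psi\rangle\langle\Psi|$.

### C. Cooling at weak coupling

At $\alpha=0$ the electronic dark state has weight $T_1^2/Z_0$ on dot 2, where $Z_0=T_2^2+T_1^2(1+T_4^2/\omega^2)$. Equation (6) becomes $A_\pm=-2\alpha^2(T_1^2/Z_0)\,{\rm Im}\,G(\mp\omega)$, where $G(\nu)=\langle2|(\nu-K_d)^{-1}|2\rangle$ satisfies

$$
\frac1{G(\nu)}=\nu+\frac{T_4^2}\omega-\frac{T_4^2}{\nu+\omega}-\frac{T_2^2}{\nu-\Delta+i\Gamma_3/2-T_1^2/\nu} .
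$$

The side dot makes $G(-\omega)=0$. With $u=\omega+T_4^2/2\omega$ and $v=\omega-\Delta-T_1^2/\omega$, we obtain

$$
A_+=0,\qquad A_-=\frac{\alpha^2\Gamma_3T_1^2T_2^2}{Z_0\big[(uv-T_2^2)^2+u^2\Gamma_3^2/4\big]} .\tag{12}
$$

Cooling occurs for every $\Delta$ and every $\Gamma_3/\omega$. This includes $\Delta=0$, where the single-electron TQD does not cool at all [6].

As a function of $\Delta$, the rate peaks at $uv=T_2^2$, where $A_-=4\alpha^2T_1^2T_2^2/(Z_0u^2\Gamma_3)$. This is the peak rate of Ref. [5] multiplied by $\omega^2(T_1^2+T_2^2)/(u^2Z_0)$. For $T_4\le\omega$ the factor is at least $2/9$, so removing the heating costs only a constant factor in speed.

### D. Cooling at arbitrary coupling

Equation (5) fails when $\alpha\sqrt n$ is large, as it may be for a hot resonator. We therefore keep $\alpha$ and $n$ arbitrary and expand instead in $T_1$, which is set by a gate.

Let $K_0$ be the operator $K$ restricted to dots 2, 3 and 4. It has no real eigenvalue, because $\psi_3=0$ forces $\psi_2=0$ and then $\psi_4=0$. An electron in $|1,n\rangle$ leaks into the other dots with amplitude $T_1|\chi_n\rangle$, where

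$$
|\chi_n\rangle=(n\omega-K_0)^{-1}|3,n\rangle=\sum_m\big(c_m|2,m\rangle+f_m|3,m\rangle+s_m|4,m\rangle\big).
$$

The coefficients depend on $n$. With $k=n-m$ and $h_k=(k\omega-\Delta+i\Gamma_3/2)^{-1}$, they satisfy

$$
\begin{aligned}
(k+1)\omega\,s_m&=T_4c_m,\qquad f_m=h_k(\delta_{mn}+T_2c_m),\\
(k\omega-E_2)c_m&=T_2f_m+T_4s_m+\alpha\sqrt m\,c_{m-1}+\alpha\sqrt{m+1}\,c_{m+1}.
\end{aligned}\tag{13}
$$

At $k=-1$, the first equation gives $c_{n+1}=0$. The coupling acts only on dot 2 and changes the phonon number by one, so this single zero cuts every path to higher levels.

Explicitly, we set $c_m=f_m=0$ for $m>n$ and $s_m=0$ for $m>n+1$, and take $s_{n+1}=-\alpha\sqrt{n+1}\,c_n/T_4$. All equations with $m>n$ are then satisfied. The others reduce to the finite system

$$
F_kc_m-\alpha\sqrt m\,c_{m-1}-\alpha\sqrt{m+1}\,c_{m+1}=T_2h_0\delta_{mn},\qquad0\le m\le n,\tag{14}
$$

where

$$
F_k=k\omega+\frac{T_4^2}{\omega}\frac{k}{k+1}-T_2^2h_k .
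$$

Since ${\rm Im}F_k>0$, this system is invertible. We have thus constructed the unique solution $|\chi_n\rangle$.

The electron leaves through the drain with the NMR in level $m$ at the rate $\Gamma_3T_1^2|f_m|^2$, and is replaced by a new electron in dot 1. The transition rates are therefore

$$
R_{n\to m}=\begin{cases}\Gamma_3T_1^2T_2^2\,|h_{n-m}c_m|^2,&m<n,\\[2pt]0,&m>n.\end{cases}\tag{15}
$$

*Every heating rate vanishes, to all orders in $\alpha$.* With $R_n=\sum_{m<n}R_{n\to m}$, the populations obey

$$
\dot p_n=\sum_{m>n}R_{m\to n}\,p_m-R_np_n .\tag{16}
$$

No excited level is a trap. To see this, eliminate $c_n$ between the rows $m=n$ and $m=n-1$ of Eq. (14):

$$
T_2h_0=\frac{F_0F_1-\alpha^2n}{\alpha\sqrt n}\,c_{n-1}-F_0\sqrt{1-1/n}\;c_{n-2} .
$$

Using $F_0=-T_2^2h_0$ and the Cauchy-Schwarz inequality, we find

$$
R_n\ \ge\ \Gamma_3T_1^2|F_0|^2\left[\frac{|F_0F_1-\alpha^2n|^2}{\alpha^2n|h_1|^2}+\Big(1-\frac1n\Big)\frac{|F_0|^2}{|h_2|^2}\right]^{-1}\ \ge\ \frac{\kappa T_1^2}{n},\tag{17}
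$$

where $\kappa>0$ is independent of $n$ and $T_1$. For $n=1$ the first inequality is an equality, which gives $R_1$ in closed form. At small $\alpha$, this $R_1$ agrees with the small-$T_1$ limit of Eq. (12).

In Eq. (16), each level is visited at most once, and for a mean time $1/R_m$. The time to reach the vacuum from level $n$ is therefore bounded by a sum of independent exponential variables with total mean

$$\tau_n=\sum_{m=1}^n\frac1{R_m}\le\frac{n^2}{\kappa T_1^2}.$$

The moment generating function of this sum at $1/2\tau_n$ is at most 2. Hence

$$
1-p_0(t)\le2e^{-t/2\tau_n} .\tag{18}
$$

### E. Convergence to the ground state

The rate equation is a controlled approximation to the full dynamics. Let $p_m(t)$ solve Eq. (16) starting from level $n$. We prove in the Appendix that

$$
\Big\|e^{\mathcal Lt}|1,n\rangle\langle1,n|-\sum_mp_m(t)|1,m\rangle\langle1,m|\Big\|_1\le CT_1(n+1)^3\qquad\text{for all }t\ge0 .\tag{19}
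$$

The constant $C$ depends on $\alpha$ and the other fixed parameters, but not on $n$, $T_1$ or $t$. For an electron in dot 1 and an initially thermal NMR, Eqs. (18) and (19) give

$$
1-\langle1,0|\rho(t)|1,0\rangle\le CT_1\big\langle(n+1)^3\big\rangle_0+2\big\langle e^{-t/2\tau_n}\big\rangle_0 .\tag{20}
$$

The averages are over the initial distribution, and the level $n=0$ contributes zero to the last one.

Now consider an arbitrary initial state and a tolerance $\eta>0$. At $T_1=0$, the theorem quoted in Sec. III B shows that $e^{-iK_0t}$ tends strongly to zero. An electron in dot 2, 3 or 4 therefore leaves and is replaced by one in dot 1. So there are a time $t_0$ and an integer $M$ such that the projector $P=\sum_{n\le M}|1,n\rangle\langle1,n|$ has weight at least $1-\eta$ at $t_0$.

Switching on $T_1$ changes the state at $t_0$ by at most $2T_1t_0$ in trace norm. For small $T_1$, that state is therefore within $O(\sqrt\eta)$ of $P\rho(t_0)P$. Since $P\rho(t_0)P\le P$, its later population outside $|1,0\rangle$ is bounded by the sum of the bounds (18) and (19) over $n\le M$. As $\eta$ is arbitrary, we obtain

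$$
\lim_{T_1\to0}\ \limsup_{t\to\infty}\ \big[1-\langle1,0|\rho(t)|1,0\rangle\big]=0\tag{21}
$$

for every initial state and every $\alpha>0$.

The two limits can be combined in one experiment. *There is a piecewise constant schedule $T_1(t)\to0$, independent of the initial state, under which $\rho(t)\to|1,0\rangle\langle1,0|$ in trace norm.*

We construct the schedule in stages. The initial states with at most $l$ phonons are mapped by the first $l-1$ stages onto a compact set. Because the evolution is contractive, Eq. (21) holds uniformly on this set. We can therefore choose $T_1\le2^{-l}\omega$, and a duration of at least $1/\omega$, such that all these states end stage $l$ with overlap at least $1-2^{-l}$ with its dark state $|\Psi_l\rangle$.

By Eq. (11), the overlap with $|\Psi_{l+1}\rangle$ cannot decrease during the next stage. By Eq. (9), $|\Psi_l\rangle\to|1,0\rangle$. This proves convergence for initial states with a bounded phonon number. Such states are dense, so contractivity extends the result to all states.

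### F. Effect of the thermal bath

At weak coupling, Eqs. (5) and (12) give $\langle n\rangle_s=\gamma_p\bar n_p/(\gamma_p+A_-)$, apart from dressing corrections of order $\alpha^2$.

At arbitrary coupling and with $\gamma_p=O(T_1^2)$, the bath adds to Eq. (16) the usual upward rates $\gamma_p\bar n_p(n+1)$ and downward rates $\gamma_p(\bar n_p+1)n$. For a thermal initial state, the error of this equation is $O(T_1+T_1^3t)$, as shown in the Appendix. It therefore remains accurate over many cooling times when $T_1$ is small.

In its stationary solution, only the bath carries probability upward. Balancing the flows between the levels $\le n$ and the levels $>n$ gives

$$
\gamma_p\bar n_p(n+1)\,p_n\ \ge\ \big[\gamma_p(\bar n_p+1)(n+1)+R_{n+1}\big]\,p_{n+1} .
$$

In particular, $p_1\le\gamma_p\bar n_p/R_1$ and $p_2\le2\gamma_p\bar n_p\,p_1/R_2$. For all higher levels, $p_{n+1}\le p_n\bar n_p/(\bar n_p+1)$. Summing the series gives

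$$
\langle n\rangle_s\le\frac{\gamma_p\bar n_p}{R_1}\left[1+\frac{2\gamma_p\bar n_p(\bar n_p+1)(\bar n_p+2)}{R_2}\right].\tag{22}
$$

The bound vanishes with $\gamma_p$ at every coupling. It contains no back-action term of the kind left by the TQD schemes.

## IV. Summary

We have shown that the heating in TQD dark-state cooling cannot be removed by any choice of static parameters, with either one or two electrons. One side dot removes it exactly. The four-dot system has the unique stationary state (9) at every coupling, with no resolved-sideband condition and no tuning of charging energies. At weak injection the phonon number can only decrease, at the rates (15), and a suitable gate schedule takes every initial state to the vacuum. Earlier double-interference schemes cancel the lowest-order heating process, whereas these results hold to all orders in the electromechanical coupling.

The results have three limits. First, at fixed $T_1$ we have not excluded that a small part of the probability drifts to arbitrarily high phonon numbers. Equation (20) bounds this part by $O(T_1)$. Second, a smaller $T_1$ lowers the final occupation but slows the cooling as $T_1^2$, so a device limited by its thermal bath does not gain from the scheme. Third, we have assumed that only dot 2 feels the motion, and we have neglected charge dephasing, which degrades any electronic dark state.

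## Appendix: Error of the rate equation

We write $C$ for constants independent of $n$, $T_1$ and $t$. We may assume $T_1(n+1)\le\omega$, since otherwise Eq. (19) holds trivially with $C\ge2/\omega$.

The imaginary part of $\langle\chi_n|(n\omega-K_0)|\chi_n\rangle=f_n^*$ gives

$$
-2\,{\rm Im}f_n=\Gamma_3\sum_m|f_m|^2 .\tag{A1}
$$

Hence $\sum_m|f_m|^2\le4/\Gamma_3^2$. Equation (13) then gives $|c_m|\le C[(k+1)|f_m|+\delta_{mn}]$ for $m\le n$. Together with the expressions for $s_m$, this shows that $\|\chi_n\|\le C(n+1)$.

Define

$$
|\phi_n\rangle=|1,n\rangle+T_1|\chi_n\rangle+T_1^2\sum_{m<n}\frac{f_m}{(n-m)\omega}|1,m\rangle .
$$

Direct substitution gives

$$
(K-n\omega)|\phi_n\rangle=T_1^2f_n|1,n\rangle+T_1^3\sum_{m<n}\frac{f_m}{(n-m)\omega}|3,m\rangle .
$$

Thus $|\phi_n\rangle$ is an eigenvector with eigenvalue $n\omega+T_1^2f_n$, up to a remainder of norm at most $CT_1^3(n+1)$. Its component on dot 3 is $T_1\sum_mf_m|3,m\rangle$. Using Eq. (A1), we obtain

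$$
\mathcal L|\phi_n\rangle\langle\phi_n|=\Gamma_3T_1^2\Big[\sum_{m,m'}f_mf_{m'}^*|\emptyset,m\rangle\langle\emptyset,m'|-\sum_m|f_m|^2\,|\phi_n\rangle\langle\phi_n|\Big]+O\big(T_1^3(n+1)\big),\tag{A2}
$$

where the remainder is measured in trace norm.

To account for the refilling of dot 1, put $\Omega=(m-m')\omega$ and define

$$
Y_{mm'}=\frac1{\Gamma_1+i\Omega}\Big[|\emptyset,m\rangle\langle\emptyset,m'|+\frac{\Gamma_1}{i\Omega}|1,m\rangle\langle1,m'|\Big],
$$

with the second term omitted when $m=m'$. Equation (3) gives, uniformly in $m$ and $m'$,

$$
\mathcal LY_{mm'}=-|\emptyset,m\rangle\langle\emptyset,m'|+\delta_{mm'}|1,m\rangle\langle1,m|+O(T_1).\tag{A3}
$$

Now introduce the Hermitian operators

$$
\sigma_n=|\phi_n\rangle\langle\phi_n|+\Gamma_3T_1^2\sum_{m,m'\le n}f_mf_{m'}^*Y_{mm'} .
$$

Since $\sum_{m,m'}|f_mf_{m'}|\le C(n+1)$, we have

$$\big\|\sigma_n-|1,n\rangle\langle1,n|\big\|_1\le CT_1(n+1).$$

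The empty-dot terms cancel between Eqs. (A2) and (A3), leaving

$$
\mathcal L\sigma_n=\sum_{m<n}R_{n\to m}(\sigma_m-\sigma_n)+\epsilon_n,\qquad\|\epsilon_n\|_1\le CT_1^3(n+1).\tag{A4}
$$

For $n=0$, Eq. (14) gives $c_0=-1/T_2$ and $f_0=0$. Then $|\phi_0\rangle\propto|\Psi\rangle$, so $\epsilon_0=0$ exactly.

Equations (16) and (A4) imply

$$
e^{\mathcal Lt}\sigma_n-\sum_mp_m(t)\sigma_m=\int_0^tdt'\,e^{\mathcal L(t-t')}\sum_{m=1}^np_m(t')\,\epsilon_m .\tag{A5}
$$

The evolution contracts the trace norm, and $\int_0^\infty p_m\,dt\le1/R_m$. By Eq. (17), the norm of the right side is at most

$$\sum_{m=1}^n\frac{\|\epsilon_m\|_1}{R_m}\le CT_1n^3$$

for all $t$. Replacing each $\sigma_m$ by $|1,m\rangle\langle1,m|$ proves Eq. (19).

With the bath present, we assume only $T_1\le\omega$ and $\gamma_p=O(T_1^2)$. The estimates above then hold for all $n$, with $n+1$ replaced by a fixed power of it. The operator $\sigma_n$ involves at most $n+1$ phonons, and on such operators $\mathcal L_p$ has norm at most $C\gamma_p(n+1)$. Therefore Eq. (A4) holds for $\mathcal L+\mathcal L_p$ with the thermal rates added, and with a remainder bounded by $T_1^3$ times a polynomial in $n$.

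The downward jumps can only reduce the moments of $n$. For a thermal initial state, all moments therefore stay bounded in time, as they do under the bath alone. The argument of Eq. (A5), now summed over all $m\ge0$, gives the error $O(T_1+T_1^3t)$ used in Sec. III F.
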